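# Leibman's criterion for all Hardy sequences, and the exact condition for convergence on nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Hardy field sequence of polynomial growth is equidistributed in a nilmanifold if and only if its horizontal projection is. There is no further hypothesis on the functions, the group elements need not commute, and every subexponential Hardy weight is allowed. We then determine exactly which tuples $a_1,\dots,a_k$ give convergent averages along all orbits $b_1^{a_1(n)}\cdots b_k^{a_k(n)}z$ with commuting $b_i$. We also disprove the conjecture that convergence of exponential sums implies convergence of multiple ergodic averages along Hardy sequences.

## 1. Introduction

Let $\mathcal H$ be a Hardy field, enlarged so that it contains $\mathbb R$, $t$ and $\log t$. The functions $a_1,\dots,a_k\in\mathcal H$ have polynomial growth, and $L$ denotes their real span. We say that $a$ is *far from $\mathbb Q[t]$* if $|a-q|/\log t\to\infty$ for every $q\in\mathbb Q[t]$. We write $e(u)=e^{2\pi iu}$.

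Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\mathfrak g$. Let $\Gamma$ be a lattice and let $X=G/\Gamma$, with Haar measure $m_X$. When the connectedness assumptions are dropped we say *general nilmanifold*. A *horizontal character* is a continuous homomorphism $\chi:G\to\mathbb R$ with $\chi(\Gamma)\subset\mathbb Z$.

A *Hardy curve* is a map $g(t)=\exp\ell(t)$, where the coordinates of $\ell(t)\in\mathfrak g$ lie in $\mathcal H$ and have polynomial growth. By the Baker–Campbell–Hausdorff formula (BCH), Hardy curves form a group. It contains all products $b_1^{a_1(t)}\cdots b_k^{a_k(t)}$.

A *weight* is a function $W\in\mathcal H$ with $W\to\infty$ and $\log W=o(t)$. The *$W$-averages* of a bounded sequence are
$$\frac1{W(N)}\sum_{n<N}\big(W(n+1)-W(n)\big)z_n .$$
They define $W$-equidistribution. If no weight is mentioned, $W=t$. Sums and integrals start at any fixed point beyond which everything is defined.

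### Previous results

* Boshernitzan [Bo, Theorem 1.3] proved that, for $a\in\mathcal H$ of polynomial growth, $a(n)$ is equidistributed mod 1 if and only if $a$ is far from $\mathbb Q[t]$.
* Leibman [L] proved that a polynomial sequence is equidistributed in $X$ if and only if its horizontal projection is. Green and Tao [GT1] made this quantitative.
* Frantzikinakis [F1] conjectured that $(b_i^{\lfloor a_i(n)\rfloor}z_i)_{i\le k}$ is equidistributed in the product of the orbit closures whenever all nontrivial combinations of the $a_i$ are far from $\mathbb Q[t]$.
* Tsinas [T1, Theorems 1.1–1.3] proved this with $t^\varepsilon$ in place of $\log t$. He also proved convergence when each $a\in L$ either satisfies that stronger condition or has a finite limit. Koutsogiannis and Tsinas [KT] transferred results of this kind to the primes.
* Richter [R] proved Leibman's criterion, and convergence, for commuting $b_i$ and $W=O(t)$. He assumes that for every combination $a$ of the $a_i$ *and their derivatives*, and every $p\in\mathbb R[t]$, either $a-p$ is bounded or $|a-p|/\log W\to\infty$.
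* The same assumption without the derivatives is called (WP). Mean convergence of multiple ergodic averages under (WP) was conjectured in [BMR] and obtained in a recent preprint of Bergelson and Reilly [BR]. They allow all weights, under a compatibility condition $(\star)$ on $L$. For $W=t$, condition $(\star)$ says that each $a\in L$ is either far from $\mathbb Q[t]$ or at bounded distance from it.

The nilmanifold input in [BR] is an extension of Richter's criterion, their Theorem 6.1. I have not checked its exact hypotheses, so I treat the whole commuting case of the criterion under $(\star)$ as known. That case implies Frantzikinakis's conjecture, for which I claim only a new proof.

### New results

The first theorem removes both commutativity and every condition on $L$.

**Theorem A.** *Let $g$ be any Hardy curve and $W$ any weight. The following are equivalent.*

*(a) The sequence $g(n)\Gamma$ is $W$-equidistributed in $X$.*

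*(b) For every horizontal character $\chi\ne0$, the sequence $\chi(g(n))$ is $W$-equidistributed mod 1.*

*(c) For every lattice $\Gamma'$ commensurable with $\Gamma$ and every $Q\ge1$, the sequence $(g(n)\Gamma',\,n\bmod Q)$ is $W$-equidistributed in $G/\Gamma'\times\mathbb Z/Q\mathbb Z$.*

**Corollary B.** *(1) The sequence $g(n)\Gamma$ is equidistributed if and only if $\chi\circ g$ is far from $\mathbb Q[t]$ for every horizontal $\chi\neq0$. In that case it is also equidistributed along the primes.*

*Suppose now that every nontrivial real combination of $a_1,\dots,a_k$ is far from $\mathbb Q[t]$. Then the following hold along the integers and along the primes.*

*(2) For arbitrary $b_i\in G$ and $z\in X$, the sequence $b_1^{a_1(n)}\cdots b_k^{a_k(n)}z$ is equidistributed in the subnilmanifold $\overline{b_1^{\mathbb R}\cdots b_k^{\mathbb R}z}$.*

*(3) In general nilmanifolds, $(b_i^{\lfloor a_i(n)\rfloor}z_i)_{i\le k}$ is equidistributed in $\prod_i\overline{b_i^{\mathbb N}z_i}$.*

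For example, (2) covers $b_1^{n\log n}b_2^{\log^2n}z$ with noncommuting $b_1,b_2$. Part (1) covers $b_2^{\log\log n}b_1^{n\log n}\Gamma$, for which $(\star)$ fails.

The second theorem replaces the known sufficient conditions for convergence by an exact one. Subalgebras of $\mathbb R[t]$ are assumed to contain $\mathbb R$.

**Theorem C.** *For any weight $W$, the following are equivalent.*

*(i) For all $X=G/\Gamma$, commuting $b_1,\dots,b_k\in G$, $z\in X$ and $F\in C(X)$, the $W$-averages of $F(b_1^{a_1(n)}\cdots b_k^{a_k(n)}z)$ converge.*

*(ii) There is a subalgebra $A\subset\mathbb R[t]$ such that every $a\in L+A$ is either $W$-equidistributed mod 1 or at bounded distance from an element of $A\cap\mathbb Q[t]$.*

*When these hold, so do the following.*

*(iii) For each orbit in (i) there are a connected subgroup $H$ and an integer $Q_0\geq1$ such that, along each residue class modulo any multiple of $Q_0$, the orbit is $W$-equidistributed in a compact $H$-orbit.*

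*(iv) In any general nilmanifold, and for arbitrary $b_i$, the $W$-averages of $F(b_1^{\lfloor a_1(n)\rfloor}\cdots b_k^{\lfloor a_k(n)\rfloor}z)$ converge.*

For $W=t$, Boshernitzan's theorem turns (ii) into the following condition.

> **(C)** For some subalgebra $A\subset\mathbb R[t]$, every $a\in L$ that is within $O(\log t)$ of an element of $A+\mathbb Q[t]$ is within $o(1)$ of an element of $A$.

The choice $A=\mathbb R$ is Tsinas's hypothesis with $\log t$ in place of $t^\varepsilon$. The choice $A=\mathbb R[t]$ is (WP). Intermediate algebras are needed: the triple $t^2,\ 2t^2,\ t^3+\sqrt2(t+\log t)$ satisfies (C) with $A=\mathbb R[t^2]$, but with neither extreme choice.

**Corollary D.** *Suppose, as in [T1, Theorem 1.3], that $\mathcal H$ contains the logarithmico-exponential functions and is closed under composition and compositional inversion. If (C) holds, then in every invertible probability-preserving system, and for all bounded $f_i$, the averages*
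$$\frac1N\sum_{n\le N}T^{\lfloor a_1(n)\rfloor}f_1\cdots T^{\lfloor a_k(n)\rfloor}f_k\tag{1}$$
*converge in $L^2$.*

Changing one exponent in the example above destroys convergence.

**Proposition E.** *Let $a_1=t^2$, $a_2=2t^2$ and $a_3=t^4+\sqrt2(t+\log t)$. The averages of $e(\sum_i\theta_i\lfloor a_i(n)\rfloor)$ converge for all $\theta_i\in[0,1)$. However, for some continuous functions on a nilsystem, (1) diverges at every point and in $L^2$.*

This disproves Conjecture 2 of [T1], attributed there to Frantzikinakis. The triple satisfies $(\star)$ but not (WP), and the divergence persists with rounding to the nearest integer. So [BR, Theorem A(i)], which asserts mean convergence under $(\star)$, needs an additional hypothesis. The example does not contradict their statement under (WP).

Necessity of (ii) is claimed only for (i), and not for (iv) or for mean convergence.

### Method and credits

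We lift $g$ to the curve of its Taylor polynomials in a larger nilmanifold. This turns sampling at integers into a problem in continuous time. There, invariance of a limit measure in a single direction suffices for an induction on dimension. Theorem A uses no quantitative equidistribution theorem, so the Diophantine obstacle described in [T1, §3.1] does not arise.

Several ingredients are borrowed:

* invariance obtained from the direction of a curve, as in Shah [S] and Bersudsky–Shah–Xing [BSX];
* central characters, as in Parry [P], and the Mautner phenomenon [M];
* linearization of polynomial sequences in a semidirect product [L, GTZ];
* factorization along a horizontal character [GT1];
* Taylor expansion of Hardy sequences [F1, F2, T1].

## 2. Preliminaries

### Nilmanifolds

We use the following standard facts ([CG, Chapter 5], [Ra, Chapter II]).

The rational span $\mathfrak g_{\mathbb Q}$ of $\log\Gamma$ is a rational form of $\mathfrak g$, and $\log\Gamma$ contains an additive lattice of $\mathfrak g$. A connected subgroup $H$ is *rational* if its Lie algebra is defined over $\mathbb Q$, or equivalently if $H\cap\Gamma$ is a lattice in $H$. The centre, the terms of the lower central series and the kernels of horizontal characters are rational. The image of $\Gamma$ modulo a rational normal subgroup is a lattice. Conjugates of $\Gamma$ by elements of $\exp\mathfrak g_{\mathbb Q}$ are commensurable with $\Gamma$. A discrete subgroup whose logarithms span $\mathfrak g$ is a lattice. We use the same letter for a horizontal character and its differential.

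A probability measure on $X$ is *homogeneous* if it is the invariant measure on a compact orbit of a connected subgroup. The trivial subgroup is allowed.

For general nilmanifolds we need two facts from [L]. The orbit closure of a translation is uniquely ergodic. Also, every function $F(b_1^{m_1}\cdots b_k^{m_k}z)$ of $m\in\mathbb Z^k$ has a representation of the same form with $G$ connected and simply connected (see [L, §1.11] and [T1, Appendix B]).

In an $s$-step nilpotent Lie algebra, BCH gives
$$\big|\log\big(\exp(Y+Y')\exp(-Y)\big)\big|\ll|Y'|\,(1+|Y|+|Y'|)^{s-1}.\tag{2}$$

### Weights and windows

Every element of $\mathcal H$ is eventually monotone. If $a\in\mathcal H$ is $O(t^c)$ with $c\in\mathbb Z$, then $a'=O(t^{c-1})$. Indeed, otherwise $|a'|/t^{c-1}\to\infty$, and integration gives a contradiction.

Fix a weight $W$. Both $W'/W$ and $W''/W'$ tend to $0$, since any other limit would make $W$ bounded or at least exponential. Hence $W(t+u)\sim W(t)$ and $W'(t+u)\sim W'(t)$, uniformly for bounded $u$. In particular, the $W$-averages of $z_n$ tend to $\lambda$ if and only if
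$$\int^Tz_{\lfloor t\rfloor}\,dW(t)=(\lambda+o(1))W(T)\qquad(T\to\infty).\tag{3}$$

A *sequence of windows* is a sequence of intervals $[M_j,N_j]$ with integer endpoints, $M_j\to\infty$ and $N_j-M_j\to\infty$. Let $\rho_j$ be the probability measure on $[M_j,N_j]$ proportional to $W'(t)\,dt$. Let $\xi_j:\mathbb R\to[0,1]$ be its distribution function, and let $\tau_j:[0,1]\to[M_j,N_j]$ be the inverse of $\xi_j$ on the window.

The density of $\rho_j$ is monotone on the window. Its supremum tends to $0$, because $W'(t+u)\sim W'(t)$ and the windows become long. Therefore, for fixed $u$,
$$\sup_t|\xi_j(t+u)-\xi_j(t)|\to0,\qquad\|\rho_j(\cdot+u)-\rho_j\|_{TV}\to0.\tag{4}$$

Let $\mathcal R$ be the set of sequences $f=(f_j)$ of functions on $[0,1]$, defined for large $j$, of the form
$$f_j(x)=\sum_{i=1}^rc_{i,j}\,v_i(\tau_j(x)).$$
Here $v_1,\dots,v_r\in\mathcal H$ are fixed and the $c_{i,j}$ are *arbitrary* real numbers. This is an algebra containing every sequence of constants. It is closed under $d/dx$, since $\tau_j'=(W(N_j)-W(M_j))/W'(\tau_j)$.

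**Lemma 1.** *Let $f\in\mathcal R$.*

*(a) There is $K$ such that, for large $j$, either $f_j\equiv0$ or $f_j$ has at most $K$ zeros.*

*(b) Along some subsequence, all but finitely many $x\in(0,1)$ have a neighbourhood on which either $f_j$ is uniformly bounded or $|f_j|\to\infty$ uniformly.*

*Proof.* (a) We may take the $v_i$ linearly independent. On some fixed half-line, every nontrivial combination of them has at most $r-1$ zeros. This follows by induction on $r$: divide by $v_1$, differentiate, and apply Rolle's theorem, noting that the $(v_i/v_1)'$ with $i\ge2$ are independent elements of $\mathcal H$. The windows eventually lie in this half-line.

(b) Apply (a) to $(f^2)'$. It splits $[0,1]$ into boundedly many intervals on which $|f_j|$ is monotone. Pass to a subsequence along which the number of intervals and the directions of monotonicity are constant, the endpoints converge, and $|f_j(x)|$ converges in $[0,\infty]$ for every rational $x$.

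Inside each limit interval the limit is monotone, so it switches between finite and infinite at most once. Exclude these switching points and the endpoints. Any other $x$ lies between two rationals of the same limit interval at which the limits are both finite or both infinite. Monotonicity gives the claim. ∎

## 3. Continuous time

**Lemma 2.** *Let $\nu$ be a probability measure on $X$ that is invariant under $\exp(\mathbb RU)$ for some $U\ne0$. Suppose that $\nu$ projects to Haar measure on $G/Z'\Gamma$ for every nontrivial connected rational central subgroup $Z'$. Then $\nu=m_X$.*

*Proof.* Let $Z$ be the centre. By Fourier expansion, it suffices to compare the integrals of functions $F\in C(X)$ with $F(cz)=\zeta(c)F(z)$ for $c\in Z$, where $\zeta$ is a character of the torus $Z/(Z\cap\Gamma)$. The identity component of $\ker\zeta$ in $Z$ is rational. If it is nontrivial, the hypothesis applies directly. Otherwise $\dim Z=1$ and $\zeta\neq1$, and we must show $\int F\,d\nu=0$.

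Put $F_T(z)=\frac1T\int_0^TF(\exp(uU)z)\,du$. The function $|F_T|$ is $Z$-invariant, so
$$\Big|\int F\,d\nu\Big|=\Big|\int F_T\,d\nu\Big|\le\int|F_T|\,d\nu=\int|F_T|\,dm_X.$$
By the mean ergodic theorem, $F_T\to F^*$ in $L^2(m_X)$. The limit is fixed by $\exp(\mathbb RU)$ and has central character $\zeta$. It remains to show $F^*=0$.

Suppose $U$ is not central. Choose $V$ with $[U,V]\ne0$, and let $m\ge1$ be maximal with $U_1=\operatorname{ad}_U^mV\ne0$. For $u\in\mathbb R$, the elements $h_T=\exp(uT^{-m}V)$ tend to the identity, while
$$\exp(TU)\,h_T\exp(-TU)\to\exp(uU_1/m!).$$
In the unitary representation on $L^2(m_X)$, this conjugate moves $F^*$ by the same distance as $h_T$ does. Hence $\exp(\mathbb RU_1)$ fixes $F^*$.

The vector $U_1$ lies deeper than $U$ in the lower central series. Repeating the argument, we reach a nonzero central vector. Thus $Z$ fixes $F^*$. Since $\zeta\ne1$, we get $F^*=0$. ∎

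**Proposition 3.** *Let $g_j:[0,1]\to G$ be such that the coordinates of $(\log g_j)$ lie in $\mathcal R$. Suppose the images of Lebesgue measure under $x\mapsto(x,g_j(x)\Gamma)$ converge weakly to $\mu=\int_0^1\delta_x\otimes\mu_x\,dx$. Then $\mu_x$ is homogeneous for almost every $x$.*

*Proof.* Call $x$ *fast* if, for every horizontal $\chi\ne0$, we have $|(\chi\circ g_j)'|\to\infty$ uniformly on some neighbourhood of $x$. Call $x$ *slow* if, for some horizontal $\chi\neq0$, these derivatives are uniformly bounded near $x$. By Lemma 1(b) and a diagonal argument, we may assume that all but countably many points are fast or slow. Passing to further subsequences does not change $\mu$.

**Step 1: $\mu_x=m_X$ for almost every fast $x$.** We induct on $\dim G$. The trivial group needs no proof.

A fast point remains fast in each of the countably many quotients in Lemma 2. By induction, $\mu_x$ projects to Haar measure on all of them, for almost every fast $x$. It remains to find one invariant direction.

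Let $\ell_j=\log g_j$ and
$$Y_j=g_j'g_j^{-1}=\sum_{m\ge0}\frac{\operatorname{ad}_{\ell_j}^m\ell_j'}{(m+1)!},\qquad\lambda_j=|Y_j|,$$
where the norm is Euclidean. The coordinates of $Y_j$, and also $\lambda_j^2$, lie in $\mathcal R$. Since $(\chi\circ g_j)'=\chi(Y_j)$, the fast set is covered by countably many open intervals $J$ on which $\lambda_j\to\infty$ uniformly. Fix such a $J$, and put $U_j=Y_j/\lambda_j$ on $J$. Then
$$U_j'=\frac{2\lambda_j^2Y_j'-(\lambda_j^2)'Y_j}{2\lambda_j^3}.$$
By Lemma 1(a), the coordinates of $U_j$ and the function $1/\lambda_j$ have boundedly many intervals of monotonicity. By Helly's theorem, a subsequence of $U_j$ converges pointwise and in $L^1(J)$ to a function $U$ of bounded variation with $|U|=1$.

For $F\in C^1(X)$ and $Y\in\mathfrak g$, write $(YF)(z)=\frac d{du}F(\exp(uY)z)|_{u=0}$. For $\psi\in C_c^1(J)$, integration by parts gives
$$\int_J\psi(x)\,(U_j(x)F)(g_j(x)\Gamma)\,dx=-\int_J\Big(\frac\psi{\lambda_j}\Big)'F(g_j(x)\Gamma)\,dx=O\Big(\sup_J\frac1{\lambda_j}\Big)\to0.$$
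On the left we may replace $U_j$ by $U$. The function $(x,z)\mapsto\psi(x)(U(x)F)(z)$ is bounded and $\mu$-almost everywhere continuous. Hence
$$\int_J\psi(x)\int_XU(x)F\,d\mu_x\,dx=0.$$
Let $\psi$ vary, and let $F$ range over a countable dense subset of $C^1(X)$. For almost every $x\in J$ we obtain $\int U(x)F\,d\mu_x=0$ for all $F\in C^1(X)$. So $\mu_x$ is invariant under $\exp(\mathbb RU(x))$. Lemma 2 completes Step 1.

**Step 2: slow points.** We now prove the proposition by induction on $\dim G$. By Step 1, it suffices to treat an open interval $J$ on which $(\chi\circ g_j)'$ is uniformly bounded for some $\chi\neq0$.

Rescale $\chi$ so that $\chi(\Gamma)=\mathbb Z$, and choose $\gamma\in\Gamma$ with $\chi(\gamma)=1$. Choose integers $m_j$ such that $\theta_j=\chi\circ g_j-m_j$ is uniformly bounded on $J$. By Arzelà–Ascoli we may assume $\theta_j\to\theta$ uniformly on $J$. Put
$$h_j=\gamma^{-\theta_j}g_j\gamma^{-m_j},\qquad\text{so that}\qquad g_j\Gamma=\gamma^{\theta_j}h_j\Gamma.$$
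The $h_j$ take values in the proper rational subgroup $G'=\ker\chi$. By BCH, the coordinates of $(\log h_j)$ lie in $\mathcal R$.

Along a subsequence, the $h_j$ have a limit measure $\mu'$ on $[0,1]\times G'/(G'\cap\Gamma)$. By induction, almost all its fibres are homogeneous. For almost every $x\in J$, the measure $\mu_x$ is the translate of $\mu_x'$ by $\gamma^{\theta(x)}$, so it is homogeneous too. ∎

## 4. Integer time

### A larger nilmanifold

Let $\mathfrak g=\mathfrak g_1\supset\dots\supset\mathfrak g_{s+1}=0$ be the lower central series. For integers $k,D\ge1$, put
$$\mathfrak p=\sum_{i=1}^s\mathfrak g_i\otimes\mathbb R[y_1,\dots,y_k]_{\deg\le iD}.$$
This is an $s$-step nilpotent Lie algebra. Its group $\mathcal P$ consists of the maps $P(y)=\exp\ell(y)$ with $\ell\in\mathfrak p$, under pointwise multiplication. Any map $\mathbb R^k\to G$ with polynomial logarithm lies in $\mathcal P$ once $D$ is large.

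Let $\hat G=\mathcal P\rtimes\mathbb R^k$. We write $S^u$ for the elements of $\mathbb R^k$, so that $S^uPS^{-u}=P(\cdot+u)$. This group is connected and simply connected. To see that it is nilpotent, give $\mathfrak g_i\otimes y^\alpha$ the filtration degree $i(D+1)-|\alpha|\ge1$. Brackets with $\mathfrak p$ and partial derivatives both raise this degree.

Let $\Delta=\{P\in\mathcal P:P(\mathbb Z^k)\subset\Gamma\}$. This subgroup is discrete, because evaluation on a large finite grid determines $P$. Its logarithms span $\mathfrak p$, because they include $y^\alpha Y$ for $Y\in\mathfrak g_i\cap\log\Gamma$ and $|\alpha|\le iD$. Hence $\Delta$ is a lattice in $\mathcal P$, and $\hat\Gamma=\Delta\rtimes\mathbb Z^k$ is a lattice in $\hat G$.

Put $\hat X=\hat G/\hat\Gamma$. Let $\pi:\hat X\to\mathbb T^k$ be the projection, and let $\hat X_0=\pi^{-1}(0)\cong\mathcal P/\Delta$. Define $E:\hat X\to X$ by $E(S^uP\hat\Gamma)=P(0)\Gamma$ for $u\in[0,1)^k$. Then
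$$E(S^vP\hat\Gamma)=P(\lfloor v\rfloor)\Gamma\qquad(v\in\mathbb R^k).\tag{5}$$
The restriction of $E$ to $\hat X_0$ is smooth. The map $E$ is continuous wherever no coordinate of $\pi$ vanishes.

In the rest of this section $k=1$.

**Lemma 4.** *Let $\hat\mu$ be a homogeneous measure on $\hat X$ that is invariant under all $S^u$. Then $E_*\hat\mu$ is invariant under a connected subgroup $H\subset G$ and is supported on finitely many compact $H$-orbits.*

*Proof.* Let $\hat\mu$ be the invariant measure on the compact orbit $\Omega=\hat Hz$. The flow $S^u$ preserves the submanifold $\Omega$, and $\hat G$ acts locally freely. So the generator of the flow lies in the Lie algebra of $\hat H$. Thus $\hat H=H_0\rtimes\mathbb R$, where $H_0=\hat H\cap\mathcal P$ is connected.

The map $\pi|_\Omega$ is a submersion, so $\Omega_0=\Omega\cap\hat X_0$ is a compact manifold of dimension $\dim H_0$. The $H_0$-orbits in $\Omega_0$ are open. Hence they are compact and finite in number. Let $\mu_0$ be the average of their invariant probability measures.

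The element $S^1$ normalizes $H_0$ and preserves $\Omega_0$, so it preserves $\mu_0$. Therefore $\int_0^1S^u_*\mu_0\,du$ is $\hat H$-invariant, and so it equals $\hat\mu$. It follows that $E_*\hat\mu=E_*\mu_0$. On $\hat X_0$ we have $E(Pz)=P(0)E(z)$, so we may take $H=\{P(0):P\in H_0\}$. ∎

Now let $g=\exp\ell$ be a Hardy curve, with $\ell=O(t^d)$ for an integer $d\ge1$. Take $D=3sd$ and define
$$\ell_t(y)=\sum_{m=0}^D\ell^{(m)}(t)\frac{y^m}{m!},\qquad P_t=\exp\ell_t\in\mathcal P,\qquad\hat g(t)=P_tS^t.$$
Then $\hat g$ is a Hardy curve in $\hat G$.

**Lemma 5.** *For $|u|\le1$ we have $\hat g(t+u)=S^u\epsilon_{t,u}\,\hat g(t)$, where $\epsilon_{t,u}\in\mathcal P$ tends to the identity as $t\to\infty$, uniformly in $u$. Moreover, the distance between $E(\hat g(t)\hat\Gamma)$ and $g(\lfloor t\rfloor)\Gamma$ tends to $0$.*

*Proof.* Differentiation gives a telescoping sum:
$$\frac{d}{du}\ell_{t+u}(y-u)=\ell^{(D+1)}(t+u)\frac{(y-u)^D}{D!}.$$
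Hence $\ell_{t+u}(\cdot-u)-\ell_t=O(t^{d-D-1})$ in $\mathfrak p$, while $\ell_t=O(t^d)$. By (2), the element $\epsilon_{t,u}=S^{-u}P_{t+u}S^uP_t^{-1}$ has logarithm $O(t^{sd-D-1})$. This proves the first claim.

For an integer $n$ and $0\le u<1$, it follows that
$$E(\hat g(n+u)\hat\Gamma)=E(S^u\epsilon_{n,u}P_n\hat\Gamma)=\epsilon_{n,u}(0)\,g(n)\Gamma,$$
which proves the second. ∎

**Theorem 6.** *Let $g$ be a Hardy curve, and fix a weight and a sequence of windows. Let $\nu=\int_0^1\delta_x\otimes\nu_x\,dx$ be a weak limit of the distributions of $x\mapsto(x,g(\lfloor\tau_j(x)\rfloor)\Gamma)$. Then, for almost every $x$, the measure $\nu_x$ is invariant under a connected subgroup $H_x$ and is supported on finitely many compact $H_x$-orbits.*

*Proof.* Pass to a subsequence along which the distributions of $(x,\hat g(\tau_j(x))\hat\Gamma)$ converge to a measure $\hat\mu$. By Proposition 3, almost every $\hat\mu_x$ is homogeneous.

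For continuous $\Phi$ and $|u|\le1$, Lemma 5 and (4) give
$$\begin{aligned}\int\Phi(\xi_j(t),S^u\hat g(t)\hat\Gamma)\,d\rho_j(t)&=\int\Phi(\xi_j(t+u),\hat g(t+u)\hat\Gamma)\,d\rho_j(t)+o(1)\\&=\int\Phi(\xi_j(t),\hat g(t)\hat\Gamma)\,d\rho_j(t)+o(1).\end{aligned}$$
So almost every $\hat\mu_x$ is invariant under $S^u$ for all rational $u$, and hence for all $u$.

In particular $\pi_*\hat\mu_x$ is Lebesgue measure, so $\mathrm{id}\times E$ is continuous $\hat\mu$-almost everywhere. By Lemma 5, $\nu_x=E_*\hat\mu_x$ for almost every $x$. Now apply Lemma 4. ∎

### Proof of Theorem A

The implications (c)⇒(a)⇒(b) are clear. Assume (b).

Let $\sigma$ be a limit, along some $N_j\to\infty$, of the $W$-weighted empirical measures of $(g(n)\Gamma',n/Q)$ in $G/\Gamma'\times\mathbb T$. Choose integers $M_j\to\infty$ with $M_j\le N_j/2$ and $W(M_j)=o(W(N_j))$. Pass to a subsequence and apply Theorem 6 to the Hardy curve $(g(t),t/Q)$. We obtain $\sigma=\int_0^1\nu_x\,dx$. The second coordinate takes only finitely many values, so $H_x\subset G\times\{0\}$ for almost every $x$.

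Let $\chi\ne0$ be horizontal for both $\Gamma$ and $\Gamma'$. By (b) and (3), for every $y\in[0,1]$,
$$\int_0^ye\big(\chi(g(\lfloor\tau_j(x)\rfloor))\big)\,dx=\frac{o(W(N_j))}{W(N_j)-W(M_j)}\to0.$$
Hence, for almost every $x$, we have $\int e(\chi)\,d\nu_x=0$ for all such $\chi$. Applying this to multiples of $\chi$ shows that every such $\chi$ maps $\nu_x$ to Lebesgue measure on $\mathbb T$.

Suppose $H_x\ne G$ for such an $x$. By nilpotency, $H_x[G,G]\ne G$. Since $H_x$ has a compact orbit, its image in the torus $G/[G,G]\Gamma'$ is a proper closed subtorus. So some nonzero horizontal character for $\Gamma'$ vanishes on $H_x$. A nonzero multiple of it is also horizontal for $\Gamma$. This character maps $\nu_x$ to a finitely supported measure, which is a contradiction.

Thus $\sigma$ is $G$-invariant, so it is the product of Haar measure and its second marginal. By (4), that marginal is uniform on $Q^{-1}\mathbb Z/\mathbb Z$. This proves (c). ∎

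## 5. Proof of Corollary B

**Part (1).** The equivalence follows from Theorem A and Boshernitzan's theorem.

For the primes we follow the strategy of [KT]. Let $\Lambda$ be the von Mangoldt function. Put $R=\prod_{p\le w}p$, $\Lambda_w=\frac R{\varphi(R)}1_{(\cdot,R)=1}$ and $K=\lfloor N^{2/3}\rfloor$. We use two published results.

* [MSTT, Theorem 1.5(i)]: for each $r$, we have $\lim_{w\to\infty}\limsup_{N\to\infty}\|\Lambda-\Lambda_w\|_{U^r(N,N+K]}=0$.
* [GT2, Corollary 11.6]: fix a real Lipschitz function $\Phi$ on an $r$-step nilmanifold, and $\delta>0$. If $f:[K]\to\mathbb R$ satisfies $\mathbb E|f|\le1$ and $|\mathbb E_{h\le K}f(h)\Phi(b^hz)|\ge\delta$, then $\|f\|_{U^{r+1}[K]}$ has a positive lower bound independent of $K,b,z$.

Let $F$ be smooth and real on $X$, with integral $0$. For $0\le h\le K$, Taylor's theorem gives $\ell(N+h)-\ell_N(h)=O(N^{d-(D+1)/3})$. By (2), $g(N+h)P_N(h)^{-1}$ is within $O(N^{-1/3})$ of the identity. Extend $F\circ E|_{\hat X_0}$ to a smooth real function $\Phi$ on $\hat X$. By (5),
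$$F(g(N+h)\Gamma)=\Phi(S^hP_N\hat\Gamma)+O(N^{-1/3})\qquad(h=1,\dots,K).$$
By Brun–Titchmarsh, the mean of $|\Lambda-\Lambda_w|$ on $(N,N+K]$ is at most an absolute constant for large $N$. The two cited results therefore give
$$\lim_{w\to\infty}\limsup_{N\to\infty}\Big|\frac1K\sum_{N<n\le N+K}(\Lambda-\Lambda_w)(n)F(g(n)\Gamma)\Big|=0.$$
Tiling by consecutive intervals of this type gives the same statement for averages over $[1,N]$.

For fixed $w$, the function $\Lambda_w$ is periodic, so the averages of $\Lambda_w(n)F(g(n)\Gamma)$ tend to $0$ by Theorem A(c). Hence so do the averages of $\Lambda(n)F(g(n)\Gamma)$. Partial summation gives equidistribution along the primes.

**Part (2).** Replace $\Gamma$ by the stabilizer of $z$. Let $H$ be the smallest connected rational subgroup containing all the $b_i$. By minimality, no nonzero horizontal character $\chi$ of $H$ vanishes on all the $b_i$. So $\sum_i\chi(b_i)a_i$ is far from $\mathbb Q[t]$, and (1) gives equidistribution in $Hz$. The sequence lies in $b_1^{\mathbb R}\cdots b_k^{\mathbb R}z\subset Hz$, so the closure of this set is $Hz$.

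**Part (3).** By the facts in §2, we may assume the groups are connected and simply connected. Write $z_i=g_i\Gamma_i$, and put $P(y)=(b_i^{y_i}g_i)_{i\le k}$ in the product group. Write $\mathbf a=(a_1,\dots,a_k)$.

By (2), the sequence $S^{\mathbf a(n)}P\hat\Gamma$ equidistributes with respect to a measure $\hat\mu$ that is invariant under all $S^u$ and does not depend on $\mathbf a$. The map $E$ is continuous $\hat\mu$-almost everywhere. By (5), the sequence in (3) has limit distribution $E_*\hat\mu$.

Replacing $a_i$ by $a_i+1$ shows that $E_*\hat\mu$ is invariant under $b_i$ acting on the $i$-th coordinate alone. It is supported on the product of the orbit closures, each of which is uniquely ergodic. So it is the product of their Haar measures. ∎

## 6. Proof of Theorem C

Let $\mathcal H_0$ be the space of functions in $\mathcal H$ that tend to $0$. The bounded elements of $\mathcal H$ form the space $\mathbb R+\mathcal H_0$.

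### (ii) implies (iii), and hence (i)

Let $f_1,\dots,f_r$ be a basis of a complement of $L\cap(A+\mathcal H_0)$ in $L$. Put $A_0=\{p\in A:p(0)=0\}$. In the abelian Lie algebra spanned by the $\log b_i$, write
$$\sum_ia_i(t)\log b_i=\sum_jf_j(t)Y_j+\ell(t)+B+o(1),$$
where $B$ is constant and $\ell$ has coordinates in $A_0$. By commutativity and uniform continuity, we may discard the $o(1)$ and absorb $\exp B$ into $z$. Then replace $\Gamma$ by the stabilizer of $z$.

Consider factorizations $\exp\ell(t)=p(t)\gamma(t)$ together with connected rational subgroups $H$, with Lie algebra $\mathfrak h$, such that
$$Y_1,\dots,Y_r\in\mathfrak h,\qquad\log p\in A_0\otimes\mathfrak h,\qquad\log\gamma\in\mathbb Q[t]\otimes\mathfrak g_{\mathbb Q}.$$
One exists, with $H=G$ and $\gamma$ trivial. Choose one with $\dim H$ minimal, and put $g=\exp(\sum_jf_jY_j)\,p$. This is a Hardy curve in $H$.

We claim that $g$ satisfies condition (b) of Theorem A in $H/(H\cap\Gamma)$. Suppose a horizontal character $\chi\ne0$ violates it. Since $\chi\circ g\in L+A$, condition (ii) gives
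$$\sum_j\chi(Y_j)f_j+\chi\circ p=q+c+o(1),\qquad q\in A\cap\mathbb Q[t],\quad c\in\mathbb R.$$
The sum over $j$ therefore lies in $A+\mathcal H_0$. By the choice of the $f_j$, every $\chi(Y_j)$ is $0$. It follows that $\chi\circ p=q_0$, where $q_0=q-q(0)\in A_0\cap\mathbb Q[t]$.

Choose a rational $V\in\mathfrak h$ with $\chi(V)=1$. Replace $p$ by $p\exp(-q_0V)$, replace $\gamma$ by $\exp(q_0V)\gamma$, and replace $H$ by $\ker\chi$. Since $A_0$ is closed under multiplication, BCH shows that the new factorization is admissible. This contradicts minimality and proves the claim.

Next, $\log(\gamma(n)^{-1}\gamma(n+h))$ is $h$ times a polynomial in $(n,h)$ with coefficients in $\mathfrak g_{\mathbb Q}$. Since $\log\Gamma$ contains an additive lattice, the sequence $\gamma(n)\Gamma$ has some period $Q_0$.

Let $Q_0\mid Q$. For $n\equiv m\pmod Q$, our orbit equals $g(n)\gamma(m)\Gamma$. The stabilizer of $\gamma(m)\Gamma$ in $H$ is commensurable with $H\cap\Gamma$. Theorem A(c) gives $W$-equidistribution along this residue class in the compact orbit $H\gamma(m)\Gamma$.

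### (ii) implies (iv)

By §2 we may assume $G$ is connected and simply connected. Write $z=g_0\Gamma$ and $P(y)=b_1^{y_1}\cdots b_k^{y_k}g_0$.

By (ii), each $a_i$ is either $W$-equidistributed mod 1, or is a rational polynomial plus a function that converges monotonically. Fix a residue class modulo an integer $Q$ that is a period mod 1 of all these polynomials. For $i$ of the second type, $\{a_i(n)\}$ converges along this class to some $\theta_i\in[0,1]$, and we put $c_i=\frac12-\theta_i$. For $i$ of the first type, put $c_i=0$. By (5), for large $n$ in the class,
$$P(\lfloor\mathbf a(n)\rfloor)\Gamma=E\big(S^{\mathbf a(n)}S^{\mathbf c}P\hat\Gamma\big).$$
By (iii), the argument of $E$ has a limit distribution along the class. Under this distribution, each coordinate of $\pi$ is either equal to $\frac12$ or has an absolutely continuous law. So $E$ is continuous almost everywhere, and the averages along the class converge. Summing over the classes proves (iv).

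### (i) implies (ii)

**Lemma 7.** *Let $a\in\mathcal H$ have polynomial growth, and suppose the $W$-averages of $e(ma(n))$ converge for every integer $m$. Then $a$ is either $W$-equidistributed mod 1 or at bounded distance from a rational polynomial.*

*Proof.* We first show that two weights $U,W$ give the same limit to a bounded sequence whenever both limits exist. By symmetry we may assume $U'/U=O(W'/W)$. Subtracting a constant, we may assume $B(T)=\int^Tz_{\lfloor t\rfloor}\,dW=o(W(T))$.

Put $h=U'/W'$, so that $Wh=O(U)$. Since $h'$ eventually has constant sign,
$$\int^TW|h'|\,dt=|W(T)h(T)-U(T)|+O(1)=O(U(T)).$$
Integration by parts gives $\int^Tz_{\lfloor t\rfloor}\,dU=\int^Th\,dB=o(U(T))$, as required.

Now suppose $a-q$ is unbounded for every $q\in\mathbb Q[t]$. It suffices to find one weight $U$ for which $a$ is $U$-equidistributed. If $a$ is far from $\mathbb Q[t]$, take $U=t$.

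Otherwise $a=q\pm U$ with $q\in\mathbb Q[t]$, $U\to\infty$ and $U=O(\log t)$. Then $U$ is a weight and $U(t)-U(\lfloor t\rfloor)\to0$. Also $\int^Te(mU)\,dU=O(1)$ for $m\neq0$. Choose $m_0\geq 1$ with $m_0q\in\mathbb Z[t]$. It follows that $m_0a$ is $U$-equidistributed mod 1. Theorem A(c), with $G=\mathbb R$, $\Gamma=m_0^{-1}\mathbb Z$ and $\Gamma'=\mathbb Z$, gives the same for $a$. ∎

Call a real vector space $L'\subset\mathcal H$ of functions of polynomial growth *good* if the $W$-averages of $F(\exp(\sum_iu_i(n)B_i)z)$ always converge. Here the $u_i\in L'$ are finitely many, the $B_i\in\mathfrak g$ commute, and $X,z,F$ are arbitrary. Condition (i) says that $L$ is good. Put
$$(L')^+=L'+\mathcal H_0+\mathbb R\big[L'\cap\mathbb Q[t]\big],$$
where the last term is the subalgebra generated by $L'\cap\mathbb Q[t]$.

We claim that $(L')^+$ is good whenever $L'$ is. Write given elements of $(L')^+$ as
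$$u_i=l_i+R_i(q_1,\dots,q_r)+o(1),$$
with $l_i\in L'$, $q_j\in L'\cap\mathbb Z[t]$ and real polynomials $R_i$. As before, we may discard the $o(1)$. Write $z=g_0\Gamma$, put $P(y)=\exp(\sum_iR_i(y)B_i)g_0$, and form $\hat G$ with $r$ variables.

Regarded as constant elements of $\mathfrak p$, the $B_i$ commute with each other and with the shifts. The points
$$\hat z_n=\exp\Big(\sum_il_i(n)B_i\Big)S^{(q_1(n),\dots,q_r(n))}P\hat\Gamma$$
lie in $\hat X_0$ and satisfy $E(\hat z_n)=\exp(\sum_iu_i(n)B_i)z$. Extend $F\circ E|_{\hat X_0}$ continuously to $\hat X$ and use that $L'$ is good. This proves the claim.

Iterate the operation $+$ starting from $L$, and let $L_\infty$ be the union. It is good, and it contains $L$, $\mathcal H_0$ and the algebra $A=\mathbb R[L_\infty\cap\mathbb Q[t]]$.

Lemma 7 therefore applies to every $a\in L+A$. If $a$ is not $W$-equidistributed, then $a-q\in\mathbb R+\mathcal H_0$ for some $q\in\mathbb Q[t]$. Hence $q\in L_\infty\cap\mathbb Q[t]\subset A$. This is (ii). ∎

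## 7. Multiple ergodic averages

### Proof of Corollary D

We use [T2, Proposition 3.1], which holds under our assumptions on $\mathcal H$. It says the following. Suppose the $a_i$ and their pairwise differences all dominate $\log t$. Then there is $s$ such that
$$\sup_{|c_n|\le1}\Big\|\frac1N\sum_{n\le N}c_n\prod_iT^{\lfloor a_i(n)\rfloor}f_i\Big\|_2\to0$$
whenever one of the bounded functions $f_i$ is orthogonal to the Host–Kra factor $\mathcal Z_s$.

By ergodic decomposition we may assume the system is ergodic. Put $a_0=0$, and call two indices equivalent if $a_i-a_j$ is bounded. By (C), $a_i-a_j$ dominates $\log t$ for inequivalent indices. Choose class representatives $r(i)$, with $r(0)=0$.

The vector $\mathbf d(n)=(\lfloor a_i(n)\rfloor-\lfloor a_{r(i)}(n)\rfloor)_i$ takes finitely many values. Splitting according to its value writes (1) as a finite sum of averages
$$h_0\cdot\frac1N\sum_{n\le N}1_{\mathbf d(n)=\mathbf d}\prod_{r\ne0}T^{\lfloor a_r(n)\rfloor}h_r,$$
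where $r$ runs over the representatives and the $h_r$ are bounded. By the cited result, we may replace each $h_r$ with $r\neq0$ by its projection to $\mathcal Z_s$.

The factor $\mathcal Z_s$ is an inverse limit of nilsystems [HK]. By approximation, we may therefore take these $h_r$ to be continuous functions on a nilsystem. For a large fixed integer $R$, the indicator $1_{\mathbf d(n)=\mathbf d}$ is a continuous function of $(\lfloor a_i(n)\rfloor/R)_i\in\mathbb T^k$. Theorem C(iv), applied on a product nilmanifold, gives pointwise convergence. Dominated convergence gives convergence in $L^2$. ∎

### Proof of Proposition E

The exponential sums have the form $e(cn^2+\theta\lfloor a_3(n)\rfloor)$ with $0\le\theta<1$. If $\theta=0$, their averages converge by Weyl's theorem.

Let $\theta\neq0$, and write
$$e(\theta\lfloor a_3\rfloor)=e(\theta a_3)\,e(-\theta\{a_3\}).$$
The sequence $a_3(n)$ is equidistributed mod 1. We may therefore approximate the Riemann integrable function $u\mapsto e(-\theta\{u\})$ in $L^1(\mathbb T)$ by trigonometric polynomials. This leaves the phases $cn^2+(\theta+m)a_3(n)$ with $m\in\mathbb Z$. Since $\theta+m\ne0$, either the coefficient of $n^4$ or the coefficient of $n$ is irrational. By Boshernitzan's theorem, the averages tend to $0$.

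For the divergence, let $\beta=1/\sqrt2$ and $\alpha=\beta/2$. Consider the two-step nilsystem $T(x,y)=(x+\alpha,\,y+2x+\alpha)$ on $\mathbb T^2$. Then
$$T^m(x,y)=(x+m\alpha,\ y+2mx+m^2\alpha).$$
Take $f_1=e(2y)$, $f_2=e(-y)$ and $f_3=e(2x)$. With $v_n=\sqrt2(n+\log n)$, we have
$$\prod_{i=1}^3f_i\big(T^{\lfloor a_i(n)\rfloor}(x,y)\big)=e(2x+y)\,e(\beta\lfloor v_n\rfloor)=e(2x+y)\,n^{2\pi i}\,e(-\beta\{v_n\}).$$
The sequence $v_n$ is equidistributed mod 1, so the last factor has mean $\kappa=\int_0^1e(-\beta u)\,du\ne0$. By partial summation, (1) equals
$$e(2x+y)\,\frac{\kappa\,N^{2\pi i}}{1+2\pi i}+o(1),$$
uniformly in $(x,y)$. This diverges at every point and in $L^2$. Rounding to the nearest integer only multiplies $\kappa$ by $e(\beta/2)$. ∎

## References

[BMR] V. Bergelson, J. Moreira, F. K. Richter, *Multiple ergodic averages along functions from a Hardy field: convergence, recurrence and combinatorial applications*, Adv. Math. 443 (2024).

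[BR] V. Bergelson, M. Reilly, *Weighted averages and applications to sets of multiple recurrence*, arXiv:2609.16554.

[BSX] M. Bersudsky, N. A. Shah, H. Xing, *Equidistribution of polynomially bounded o-minimal curves in homogeneous spaces*, arXiv:2407.04935.

[Bo] M. Boshernitzan, *Uniform distribution and Hardy fields*, J. Anal. Math. 62 (1994).

[CG] L. Corwin, F. P. Greenleaf, *Representations of Nilpotent Lie Groups and Their Applications, Part 1*, Cambridge University Press, 1990.

[F1] N. Frantzikinakis, *Equidistribution of sparse sequences on nilmanifolds*, J. Anal. Math. 109 (2009).

[F2] N. Frantzikinakis, *Furstenberg systems of Hardy field sequences and applications*, arXiv:2007.02917.

[GT1] B. Green, T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012).

[GT2] B. Green, T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010).

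[GTZ] B. Green, T. Tao, T. Ziegler, *An inverse theorem for the Gowers $U^{s+1}[N]$-norm*, Ann. of Math. 176 (2012).

[HK] B. Host, B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005).

[KT] A. Koutsogiannis, K. Tsinas, *Ergodic averages for sparse sequences along primes*, arXiv:2309.04939.

[L] A. Leibman, *Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold*, Ergodic Theory Dynam. Systems 25 (2005).

[M] C. C. Moore, *The Mautner phenomenon for general unitary representations*, Pacific J. Math. 86 (1980).

[MSTT] K. Matomäki, X. Shao, T. Tao, J. Teräväinen, *Higher uniformity of arithmetic functions in short intervals I. All intervals*, Forum Math. Pi 11 (2023), arXiv:2204.03754.

[P] W. Parry, *Dynamical systems on nilmanifolds*, Bull. London Math. Soc. 2 (1970).

[Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

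[R] F. K. Richter, *Uniform distribution in nilmanifolds along functions from a Hardy field*, J. Anal. Math. 149 (2023).

[S] N. A. Shah, *Limit distributions of polynomial trajectories on homogeneous spaces*, Duke Math. J. 75 (1994).

[T1] K. Tsinas, *Pointwise convergence in nilmanifolds along smooth functions of polynomial growth*, arXiv:2203.11609.

[T2] K. Tsinas, *Joint ergodicity of Hardy field sequences*, Trans. Amer. Math. Soc. 376 (2023).
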